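\documentclass[11pt]{amsart}
\usepackage[left=2.2cm,tmargin=2.5cm,bmargin=2.5cm,right=2.2cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\bo}{\boldsymbol{\omega}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Finite images of subgroups of mapping class groups]{Congruence subgroups of mapping class groups with all finite images isomorphic are conjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}

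\begin{abstract}
Let $\Gamma$ be the extended mapping class group of a closed orientable surface of genus $g\ge 3$. We show that non-conjugate congruence subgroups of $\Gamma$ have non-isomorphic images in some finite quotient of $\Gamma$. Karshon, Lubotzky, McReynolds, Reid and Shusterman suggested deriving such a result from profinite rigidity of the finite-index subgroups of $\Gamma$. We deduce from our theorem that this rigidity fails: every finite-index subgroup contains arbitrarily many pairwise non-isomorphic finite-index subgroups with the same profinite completion. We also deduce that the absolute Galois group of $\Q$ acts faithfully on the regular covers of the moduli stack $\mathcal M_g$, and that normal automorphisms of the congruence completion of $\Gamma$ are inner.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}

Let $S$ be a closed orientable surface of genus $g\ge3$ and let $\pi=\pi_1(S)$. Let $\Gamma=\Out(\pi)$ be the extended mapping class group and $\Gamma^+$ its orientation-preserving subgroup. A subgroup of $\Gamma$ is a \emph{congruence subgroup} if it contains the kernel of $\Gamma\to\Out(\pi/R)$ for some characteristic subgroup $R$ of finite index in $\pi$. Conjugate subgroups of $\Gamma$ have isomorphic images in every finite quotient of $\Gamma$. Our main result is a strong converse for congruence subgroups.

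\begin{thm}\label{Main}
Let $\varphi\colon\Gamma\to G$ be a surjective homomorphism whose kernel is a congruence subgroup, and let $\Lambda\le\ker\varphi$ have finite index. Then there is a finite-index normal subgroup $N$ of $\Gamma$, contained in $\Lambda$, with the following property. For all subgroups $\Gamma_1,\Gamma_2\le\Gamma$ containing $\Lambda$ and every isomorphism $\alpha\colon\Gamma_1/N\to\Gamma_2/N$, there exists $w\in G$ such that
\[ \varphi(\alpha(h))=w\varphi(h)w^{-1}\qquad\text{for all } h\in\Gamma_1/N. \]
In particular, non-conjugate subgroups of $G$ have non-isomorphic pre-images in $\Gamma/N$. If $\Lambda$ is a congruence subgroup, then $N$ can be taken to be one as well.
\end{thm}

\begin{cor}\label{Conj}
Let $\Gamma_1\le\Gamma$ be a congruence subgroup and let $\Gamma_2\le\Gamma$ be any subgroup of finite index. If $\Gamma_1$ and $\Gamma_2$ have isomorphic images in every finite quotient of $\Gamma$, then they are conjugate.
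\end{cor}

To see this, choose $\varphi$ with $\ker\varphi\le\Gamma_1$ and put $\Lambda=\Gamma_2\cap\ker\varphi$. By Theorem \ref{Main}, $\Gamma_2$ lies in a conjugate of $\Gamma_1$, and the two groups have the same index.

Karshon, Lubotzky, McReynolds, Reid and Shusterman \cite[Theorem 1.1]{KLMRS} proved that every finite group $G$ has some finite extension in which non-conjugate subgroups of $G$ have non-isomorphic pre-images. They asked which groups can serve as the extension, and singled out the finite quotients of mapping class groups of closed surfaces as candidates \cite[\S1.4]{KLMRS}. Theorem \ref{Main} confirms this for congruence quotients $G$. Whether every finite quotient of $\Gamma$ is of this kind is the congruence subgroup problem, which is open for $g\ge3$. We do not assume a positive answer to it, and we have not been able to remove the hypothesis on $\ker\varphi$.

\subsection{Application to Profinite Rigidity}

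The strategy proposed in \cite{KLMRS} has two ingredients. The first is the following theorem from \cite{Iv}.

\begin{thm}[N. Ivanov]\label{Ivanov}
Isomorphic finite-index subgroups of $\Gamma$ are conjugate in $\Gamma$.
\end{thm}

The second, left open there, is that finite-index subgroups of $\Gamma$ be distinguished from one another by their profinite completions. Theorem \ref{Main} implies that they are not.

\begin{thm}\label{Flex}
Let $\Lambda\le\Gamma^+$ have finite index and let $m\ge1$. Then $\Lambda$ contains $m$ pairwise non-isomorphic finite-index normal subgroups of $\Gamma^+$ whose profinite completions are all isomorphic.
\end{thm}

Weiss Behar \cite{WB} found such families in most higher rank arithmetic groups, using the congruence subgroup property. Stover \cite{St} found non-isomorphic lattices in $\mathrm{PU}(n,1)$ with the same profinite completion. Like his, our examples are fundamental groups of Galois conjugate varieties, an idea that goes back to Serre \cite{Se}. Nyberg-Brodda \cite{NB} recently showed that braid groups are not profinitely rigid among all finitely generated residually finite groups.

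\subsection{Anabelian Geometry}

The profinite completion of $\Gamma^+$ is the geometric fundamental group of the moduli stack $\mathcal M_g$ over $\Q$, see \cite{Oda}. It therefore carries an outer action of $\Gal(\Qb/\Q)$. This gives an action $N\mapsto N^\sigma$ on the finite-index normal subgroups of $\Gamma^+$, that is, on the connected regular finite \'etale covers of $\mathcal M_g\otimes\Qb$. The groups $N$ and $N^\sigma$ have isomorphic profinite completions. We take $\Qb\subset\mathbb C$ and write $\iota$ for complex conjugation. It acts as conjugation by an orientation-reversing mapping class, so $N^\iota\cong N$ for all $N$. No other nontrivial element has this property.

\begin{thm}\label{Galois}
For every $\sigma\in\Gal(\Qb/\Q)\setminus\{1,\iota\}$ there is a normal congruence subgroup $N$ of $\Gamma^+$ such that $N^\sigma$ is not isomorphic to $N$. In particular, $\Gal(\Qb/\Q)$ acts faithfully on the regular covers of $\mathcal M_g\otimes\Qb$.
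\end{thm}

For $\mathcal M_{0,4}$ the corresponding faithfulness statement concerns regular dessins, see Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ}. It is closely tied to Jarden's theorem \cite{Ja} that an automorphism of a nonabelian free profinite group preserving every open normal subgroup is inner. For the completion $\check\Gamma$ of $\Gamma$ with respect to its congruence subgroups we obtain an analogue, in the form of a Neukirch--Uchida theorem.

\begin{cor}\label{NU}
Let $\alpha\colon U_1\to U_2$ be a continuous isomorphism between open subgroups of $\check\Gamma$. Then $\alpha$ is conjugation by an element of $\check\Gamma$ if and only if it preserves every open normal subgroup of $\check\Gamma$ contained in $U_1\cap U_2$.
\end{cor}

We do not know whether Galois conjugation is the only source of the failure of rigidity.

\begin{question}
If $N_1,N_2$ are finite-index normal subgroups of $\Gamma^+$ with isomorphic profinite completions, is $N_2=N_1^\sigma$ for some $\sigma$?
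\end{question}

\subsection{Homology of Finite Covers}

In \cite{KLMRS} the extension of $G$ is built to order, whereas we have to find it among the quotients of $\Gamma$. We use the virtual actions of $\Gamma$ on the homology of finite covers of $S$, studied by Looijenga \cite{Lo} and by Grunewald, Larsen, Lubotzky and Malestein \cite{GLLM}. The images of these representations are unknown in general, and we do not need to identify them. We use only the way in which $\Gamma$ permutes the simple factors of their Zariski closures.

In \S\ref{S:Detect} we find a tuple of such factors whose stabilizer lies in $\ker\varphi$. In \S\ref{S:Main} we attach, to suitable pairs of translates of this tuple, further factors coming from a deeper cover. After reduction modulo suitable primes, both kinds of factors become subnormal subgroups of a finite quotient of $\Gamma$. The relation ``does not normalize'' between them records a colored graph lying over a Cayley graph of $G$, and every isomorphism $\alpha$ has to preserve it.

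\section{Atoms in Finite Groups}

The following notion is due to Wielandt \cite{Wi}. An \emph{atom} of a finite group is a perfect subnormal subgroup that has exactly one maximal normal subgroup. The corresponding nonabelian simple quotient is its \emph{head}. For a prime $p\ge11$, a \emph{$p$-atom} is an atom whose head is of Lie type in characteristic $p$. An atom is a $p$-atom for at most one such $p$.

\begin{lem}\label{Atoms}
Let $X$ be a finite group.
\begin{enumerate}
\item A $p$-atom acts trivially on any set of fewer than $p$ elements. If $X_0\triangleleft X$ has index less than $p$, then $X$ and $X_0$ have the same $p$-atoms.
\item If $\theta\colon X\to X'$ is a surjective homomorphism, then $A\mapsto\theta(A)$ is a head-preserving bijection from the atoms of $X$ not contained in $\ker\theta$ to the atoms of $X'$.
\end{enumerate}
\end{lem}

\begin{proof}
A nontrivial quotient of an atom is perfect, has a unique maximal normal subgroup, and has the same head. For a $p$-atom its order is thus divisible by $p$. This proves (1) and shows that the map in (2) is well defined.

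Given an atom $A'$ of $X'$, let $A$ be minimal among the subnormal subgroups of $X$ with $\theta(A)=A'$. Every proper normal subgroup of $A$ maps into the maximal normal subgroup of $A'$, so $A$ is an atom.

Suppose that atoms $A,B$ have the same image $A'\ne1$, and write $B=B_0\triangleleft\dots\triangleleft B_n=X$. Assume $A\le B_{i+1}$. The iterated commutators $[B_i,A,\dots,A]$ lie in $B_i$, and eventually also in $A$ because $A$ is subnormal. Their images contain the perfect group $A'$. Hence the normal subgroup $A\cap B_i$ of $A$ maps onto $A'$, which forces $A\le B_i$. By descending induction $A\le B$, and by symmetry $A=B$.
\end{proof}

\section{Simple Factors of Monodromy Groups}

\subsection{Factors}

A \emph{level} is a pointed cover $Y\to S$ given by a characteristic subgroup $R$ of finite index in $\pi$. We write $D=\pi/R$ for its deck group, $H=H_1(Y,\Z)$, and $Y(n)$ for the level given by $R^n[R,R]$. The group $\Aut(\pi)$ acts on $H$ preserving the intersection form $\langle\,,\rangle$ up to sign, and inner automorphisms act through $D$. The image in $\Gamma$ of $F\in\Aut(\pi)$ is denoted by $f$.

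Let $\Gamma(Y)$ be the kernel of $\Gamma\to\Out(\pi/R^3[R,R])$. Each of its elements has a representative acting trivially on $\pi/R^3[R,R]$. The actions on $H$ of two such representatives differ by a matrix of finite order that is trivial modulo $3$, so they agree. We obtain a representation $\rho\colon\Gamma(Y)\to\mathrm{Sp}(H)$ which commutes with $D$ and is trivial modulo $3$.

Let $M_Y$ be the identity component of the Zariski closure of the image of $\rho$. This image is the monodromy group of a smooth family of projective curves with fiber $Y$ over a finite cover of $\mathcal M_{g,1}$. Hence $M_Y$ is semisimple by Deligne's theorem \cite[Corollaire 4.2.9]{De}. Let $\Omega(Y)$ be the set of almost simple factors of $M_Y$ over $\Qb$. The group $\Aut(\pi)$ normalizes $M_Y$ and $D$ centralizes it, so $\Gamma$ acts on $\Omega(Y)$. If a level $Y'$ covers $Y$, the surjection $M_{Y'}\to M_Y$ gives a $\Gamma$-equivariant inclusion $\Omega(Y)\subseteq\Omega(Y')$. We call the elements of $\Omega=\bigcup_Y\Omega(Y)$ \emph{factors}.

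A factor $\omega$ is \emph{pure at level $Y$} if $H\otimes\Qb$ has a nontrivial irreducible $M_Y$-submodule on which all factors other than $\omega$ act trivially. It is then pure at all deeper levels, and we call it \emph{pure}. Purity at a given level is preserved by $\Gamma$.

A \emph{curve} in $S$ will always be a nonseparating simple closed curve, taken up to isotopy. The \emph{lifts} of a curve $c$ are the components of its pre-image in $Y$, oriented using an orientation of $c$, and we identify them with their homology classes when convenient. They form one $D$-orbit. Each projects to a nonzero multiple of the class of $c$, so it is nonseparating and its class is primitive. Put
\[ \nu_c(x)=\sum_{\tilde c}\langle x,\tilde c\rangle\,\tilde c\qquad(x\in H), \]
the sum being over the lifts of $c$. A sufficiently divisible power of the Dehn twist about $c$ lies in $\Gamma(Y)$ and acts on $H$ as $1+k\nu_c$ with $k\ne0$. Hence $\nu_c$ is a nilpotent element of the Lie algebra of $M_Y$. We say that $\omega\in\Omega(Y)$ \emph{sees} $c$ if the $\omega$-component of $\nu_c$ is nonzero. This does not depend on $Y$, and if $\omega$ sees $c$ then $f\omega$ sees $f(c)$ for all $f\in\Gamma$.

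\subsection{Reduction modulo primes}

A finite-index normal subgroup $\Delta$ of $\Gamma$ is \emph{adapted} to $Y$ if $\Delta\le\Gamma(Y)$ and $\rho(\Delta)\le M_Y$. It then acts trivially on $\Omega(Y)$, and $\rho(\Delta)$ is Zariski dense in $M_Y$. The congruence subgroup $\Gamma(Y(n))$ is adapted to $Y$ for all large primes $n$, because the components of the Zariski closure of $\rho(\Gamma(Y))$ remain disjoint modulo $n$. We write $\mathbf G_\omega$ for the simply connected cover of the factor $\omega$.

\begin{lem}\label{SA}
Let $\Delta$ be adapted to $Y$, and let $E$ be a number field over which all $\omega\in\Omega(Y)$ are defined. Let $p$ be a sufficiently large prime that splits completely in $E$, and fix a prime of $E$ above it. Let $C_\omega$ be the image of $\mathbf G_\omega(\F_p)$ in $\GL(H/pH)$. Then $\omega\mapsto C_\omega$ is a $\Gamma$-equivariant bijection from $\Omega(Y)$ to the set of atoms of the image of $\Delta$ in $\GL(H/pH)$. All of these are $p$-atoms, and they commute with one another.
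\end{lem}

\begin{proof}
By the strong approximation theorem of Nori and Weisfeiler \cite{No,We}, for large $p$ the image of $\Delta$ lies in $M_Y(\F_p)$ and contains the image $\prod_\omega C_\omega$ of the $\F_p$-points of the simply connected cover of $M_Y$. The quotient $M_Y(\F_p)/\prod_\omega C_\omega$ is abelian, so every atom lies in $\prod_\omega C_\omega$. This is a central product of quasisimple groups of Lie type in characteristic $p$, and its atoms are the $C_\omega$.
\end{proof}

\subsection{Factors attached to characters}

Let $\mathbb K$ be $\Qb$, or $\F_p$ with $p\equiv1\pmod n$. Let $\chi\colon H\to\mathbb K^\times$ be a character with $\chi^n=1$, viewed as a character of the deck group $T=H/nH$ of $Y(n)\to Y$. Put $P_\chi=|T|^{-1}\sum_{t\in T}\chi(t)^{-1}t$. For a lift $\tilde c\subset Y$ of a curve $c$, choose a lift $\hat c\subset Y(n)$ lying over it and set
\[ [\tilde c]_\chi=P_\chi\hat c\in H_1(Y(n),\mathbb K). \]
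Another choice of $\hat c$ multiplies this class by a root of unity. We say that $\chi$ \emph{kills} $\tilde c$ if $\chi(\tilde c)=1$, and that it is \emph{dual} to $\tilde c$ if it factors through $\langle\,\cdot\,,\tilde c\rangle\colon H\to\Z$.

\begin{lem}\label{Cycle}
If $\chi$ does not kill $\tilde c$, then $[\tilde c]_\chi=0$. If $\chi$ kills $\tilde c$ and is not dual to it, then $[\tilde c]_\chi\ne0$.
\end{lem}

\begin{proof}
The first claim holds because the element $\tilde c$ of $T$ fixes $\hat c$. For the second, the image of $P_\chi$ is $H_1(Y;\mathcal L)$ for the rank one local system $\mathcal L$ determined by $\chi$, and $[\tilde c]_\chi$ spans the image of $H_1(\tilde c;\mathcal L)\cong\mathbb K$. The kernel of this map is a quotient of $H_2(Y,\tilde c;\mathcal L)\cong H^0(Y\setminus\tilde c;\mathcal L)$. The latter vanishes because $\mathcal L$ is nontrivial on the connected surface $Y\setminus\tilde c$.
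\end{proof}

Now let $\mathbb K=\Qb$ and extend $\langle\,,\rangle$ sesquilinearly. The image $V_\chi$ of $P_\chi$ is a nondegenerate $M_{Y(n)}$-submodule of dimension at most $\rank H$. Let $\Omega(\chi)\subseteq\Omega(Y(n))$ be the set of factors acting nontrivially on it. Then
\begin{equation}\label{E:few}
|\Omega(\chi)|\le\rank H,\qquad f\,\Omega(\chi)=\Omega(\chi\circ F^{-1})\quad\text{for }F\in\Aut(\pi).
\end{equation}
Grouping the lifts of $c$ to $Y(n)$ into $T$-orbits, we find that
\begin{equation}\label{E:PL}
\nu_c(x)=\frac{|T|}{n}\sum_{\tilde c\subset Y}\big\langle x,[\tilde c]_\chi\big\rangle\,[\tilde c]_\chi\qquad(x\in V_\chi).
\end{equation}

\begin{lem}\label{See}
Let $c$ be a curve.
\begin{enumerate}
\item If some factor in $\Omega(\chi)$ sees $c$, then $\chi$ kills a lift of $c$.
\item If $\chi$ kills a lift of $c$ and is not dual to that lift, then some factor in $\Omega(\chi)$ sees $c$.
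\end{enumerate}
\end{lem}

\begin{proof}
Some factor in $\Omega(\chi)$ sees $c$ exactly when $\nu_c\ne0$ on $V_\chi$. By \eqref{E:PL}, $\langle x,\nu_c(x)\rangle$ is a positive multiple of $\sum_{\tilde c}|\langle x,[\tilde c]_\chi\rangle|^2$. So $\nu_c\neq 0$ on $V_\chi$ exactly when some $[\tilde c]_\chi$ is nonzero. Now apply Lemma \ref{Cycle}.
\end{proof}

The next lemma will supply characters that are moved by a single prescribed factor.

\begin{lem}\label{Functional}
Let $\omega$ be pure at level $Y$, let $a$ be a curve seen by $\omega$, and let $\tilde a\subset Y$ be a lift of $a$. Then there exist a linear functional $\xi$ on $H\otimes\Qb$, fixed by all the other factors, and an element $v\in\mathbf G_\omega(\Qb)$ such that
\[ \xi(\tilde a)=0,\qquad \xi(vd\tilde a)\ne0\quad\text{for all }d\in D. \]
\end{lem}

\begin{proof}
Let $W$ be the sum of the nontrivial irreducible submodules of $(H\otimes\Qb)^*$ on which the other factors act trivially. It is nonzero and $D$-invariant. Since $\omega$ sees $a$, the operator $\nu_a$ is nonzero on $W$. So $W$ does not annihilate every lift of $a$, and by $D$-invariance it annihilates none.

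For $d\in D$, the functionals in $W$ vanishing on $M_Yd\tilde a$ thus form a proper submodule $W_d$. It has codimension at least $2$, since $W$ has no one-dimensional constituent. We can therefore choose $\xi\in W$ vanishing on $\tilde a$ and lying in no $W_d$. The finitely many functions $v\mapsto\xi(vd\tilde a)$ on the irreducible variety $\mathbf G_\omega$ are then nonzero, and so is their product.
\end{proof}

\section{Factors Detect Congruence Quotients}\label{S:Detect}

Fix curves $a,b$ meeting transversally in one point. Let $\Omega_{a,b}$ be the set of pure factors that see both of them.

\begin{prop}\label{Detect}
For every congruence subgroup $K\le\Gamma$ there are $\omega_1,\dots,\omega_k\in\Omega_{a,b}$ whose common stabilizer in $\Gamma$ is contained in $K$.
\end{prop}

The proof recognizes curves through the homology classes of their lifts, a method used by Boggi \cite{Bo} in his study of profinite Dehn twists. We first check that the lifts of a single curve can be told apart.

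\begin{lem}\label{Lifts}
If the level $Y$ covers $S(2)$, then any two distinct lifts of a curve $c$ are linearly independent in the homology of $Y$ over every field.
\end{lem}

\begin{proof}
It suffices to show that their union does not separate $Y$. The dual graph of the pre-image of $c$ is connected and has no separating edge, and $D$ is transitive on its edges. Every vertex has degree twice the index of a cyclic subgroup in the image of $\pi_1(S\setminus c)$ in $D$. This image is not cyclic, so all degrees are at least $4$.

For a set $U$ of vertices, let $\partial U$ be the set of edges with exactly one end in $U$. Suppose that two edges disconnect the graph, and take $U$ minimal with $|\partial U|=2$. Some edge has both ends in $U$. By transitivity it belongs to $\partial U'$ for some $U'$ with $|\partial U'|=2$. Replacing $U'$ by its complement if needed, we may assume that $U\cup U'$ omits a vertex. In the inequality
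\[ |\partial(U\cap U')|+|\partial(U\cup U')|\le|\partial U|+|\partial U'|=4 \]
both terms on the left are at least $2$. Hence $U\cap U'$ contradicts the minimality of $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Detect}]
Let $\mathcal A$ be the closure of $\Aut(\pi)$ in $\Aut(\widehat\pi)$. Every factor is fixed by a congruence subgroup, so $\mathcal A$ acts on $\Omega$ with open stabilizers. Let $\mathcal N\le\mathcal A$ be the pointwise stabilizer of $\Omega_{a,b}$. By compactness, it suffices to show that every $F\in\mathcal N$ is an inner automorphism of $\widehat\pi$.

Present $S$ as a regular $4g$-gon with opposite sides identified, based at its center. The segments joining midpoints of opposite sides give curves $x_1,\dots,x_{2g}$ that generate $\pi$ and meet only at the base point. We order and orient them so that $\langle x_i,x_j\rangle=1$ for $i<j$. After a homeomorphism we may assume $x_1=a$ and $x_2=b$.

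Let $Y_0$ be any level covering $S(2)$. Let $\ell>2g+1$ be a prime not dividing its degree, and put $Y=Y_0(\ell)$, with deck group $D$ over $S$. Let $p\equiv1\pmod\ell$ be a prime greater than $(2g+1)|D|$. Denote by $\tilde x_i\subset Y$ the lift of $x_i$ through the base point. In Steps 1 and 2 we replace $F$ by an element of $\Aut(\pi)$ acting in the same way on $D$, on $H/pH$ and on $\Omega(Y(p))$. We use twice that a vector space over $\F_q$ is not a union of fewer than $q$ proper subspaces.

\smallskip
\emph{Step 1. Fix $i$, let $I=\{1,2,i\}$, and let $L\le H/pH$ be the span of the $\tilde x_j$ with $j\in I$. Then $dF\tilde x_i\in L$ for some $d\in D$.}

The space $L$ maps injectively to $H_1(S,\F_p)$, and all lifts of $x_j$ have the same image there. By Lemma \ref{Lifts}, for $j\in I$ the only lift of $x_j$ in $L$ is therefore $\tilde x_j$. If the claim fails, there is a character $\chi\colon H/pH\to\Qb^\times$ that kills $L$, kills no other lift of any $x_j$ with $j\in I$, and kills none of the classes $dF\tilde x_i$.

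For $j\in I\setminus\{1\}$, the number $\langle[\tilde x_1]_\chi,[\tilde x_j]_\chi\rangle$ is a nonzero multiple of a sum of $p$-th roots of unity, one for each point of $\tilde x_1\cap\tilde x_j$. No signs occur, since all these intersections are positive. The sum has between $1$ and $|D|<p$ terms, so it is nonzero. By \eqref{E:PL}, on $V_\chi$ each $\nu_{x_j}$ with $j\in I$ has rank one, and $\nu_{x_1}\nu_{x_j}\ne0$ for $j\ne1$. Decompose $V_\chi$ into irreducible modules. The operator $\nu_{x_1}$ is nonzero on exactly one summand $V$, and hence every $\nu_{x_j}$ with $j\in I$ is nonzero on $V$.

Choose a factor $\omega$ for which the $\omega$-component $\nu$ of $\nu_{x_1}$ is nonzero on $V$. Write $V=V_1\otimes V_2$, with $\omega$ acting on $V_1$ and the other factors on $V_2$. Then $\nu_{x_1}$ acts as $\nu\otimes1+1\otimes\nu'$ with $\nu'$ nilpotent. Triangularizing $\nu'$ shows that its rank is at least $\dim V_2$, so $\dim V_2=1$. Thus $\omega$ is pure and sees all the $x_j$ with $j\in I$.

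In particular $\omega\in\Omega_{a,b}$, so $\omega=f\omega$ sees $f(x_i)$. The lifts of $f(x_i)$ are the $dF\tilde x_i$, and $\chi$ kills none of them. This contradicts Lemma \ref{See}(1).

\smallskip
\emph{Step 2. There are $d_1,\dots,d_{2g}\in D$ such that, in $D$,}
\begin{equation}\label{E:cosets}
F(\langle x_i\rangle)=d_i\langle x_i\rangle d_i^{-1},\qquad d_i\langle x_i\rangle\cap d_j\langle x_j\rangle\ne\emptyset\qquad\text{for all }i,j.
\end{equation}

By Step 1 we can write $dF\tilde x_i=\sum_{j\in I}\lambda_j\tilde x_j$ in $H/pH$. The left side is the class of a lift of $f(x_i)$. Let $\bar y$ and $\bar x_j$ be the lifts in $Y_0$ lying under it and under $\tilde x_j$. Modulo $\ell$, the class $\bar y$ is nonzero and the $\bar x_j$ are independent.

Suppose that $\bar y$ is not a multiple of $\bar x_j$ modulo $\ell$. Choose a character $\psi\colon H_1(Y_0,\F_\ell)\to\F_p^\times$ that kills $\bar x_j$, is not dual to it, and kills neither $\bar y$ nor any other $\bar x_l$. Applying $P_\psi$ and using Lemma \ref{Cycle} for the level $Y_0$, we get $\lambda_j=0$. So exactly one coefficient is nonzero. We have shown that
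\[ F\tilde x_i=c_i\,d_i\tilde x_{\kappa(i)}\qquad\text{with }c_i\in\F_p^\times,\ d_i\in D,\ \kappa(i)\in\{1,2,i\}. \]

Projecting to $H_1(S,\F_p)$ gives $Fx_i=c_ix_{\kappa(i)}$ there. So $\kappa$ is injective, and is either the identity or the transposition $(1\,2)$. Let $\epsilon=\pm1$ be the sign by which $F$ scales the intersection form. Then $c_ic_j=\epsilon$ whenever $i\ne j$ and $j\ge3$. As $2g\ge6$, all the $c_i$ are equal and have square $\epsilon$. It follows that $\langle x_{\kappa(1)},x_{\kappa(2)}\rangle=1$, so $\kappa$ is the identity.

By Lemma \ref{Lifts}, the stabilizer in $D$ of the line through $\tilde x_i$ is $\langle x_i\rangle$. Comparing stabilizers in $F\tilde x_i=c_id_i\tilde x_i$ gives the first half of \eqref{E:cosets}. For $i\ne j$ we have $0<|\langle\tilde x_i,\tilde x_j\rangle|<p$, so $d_i\tilde x_i$ and $d_j\tilde x_j$ intersect. They can do so only in the fiber $D$ over the base point, which they meet in $d_i\langle x_i\rangle$ and $d_j\langle x_j\rangle$. This gives the second half.

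\smallskip
\emph{Step 3. Up to an inner automorphism, $F(x_i)=x_i^u$ for all $i$ and a single $u\in\widehat\Z^\times$.}

Let $X_i\le\widehat\pi$ be the closed subgroup generated by $x_i$. The levels $Y$ used above are cofinal. By compactness, \eqref{E:cosets} holds in $\widehat\pi$, with $X_i$ in place of $\langle x_i\rangle$ and suitable $d_i\in\widehat\pi$. Choose $y_{ij}=y_{ji}\in d_iX_i\cap d_jX_j$. For distinct $i,j,l$, the elements
\[ y_{ij}^{-1}y_{jl}\in X_j,\qquad y_{jl}^{-1}y_{li}\in X_l,\qquad y_{li}^{-1}y_{ij}\in X_i \]
have product $1$. The abelianization of $\widehat\pi$ is $X_1\times\dots\times X_{2g}$, so all three are trivial. Hence the $y_{ij}$ have a common value $y$, and $F(X_i)=yX_iy^{-1}$ for all $i$. After composing with an inner automorphism we have $F(x_i)=x_i^{u_i}$. The intersection form shows that $u_iu_j$ has the same value $\pm1$ for all $i\ne j$, so the $u_i$ coincide.

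\smallskip
\emph{Step 4. We have $u=1$.}

By Step 3, an element of $\mathcal N$ acts on $H_1(S,\widehat\Z)$ by a scalar, and is inner if this scalar is $1$. Since $g\ge3$, there is a bounding pair disjoint from $a\cup b$ with both sides of positive genus. Let $\tau\in\Aut(\pi)$ represent the associated bounding pair map. It preserves $\Omega_{a,b}$, so it normalizes $\mathcal N$. Thus $F\tau F^{-1}\tau^{-1}$ lies in $\mathcal N$ and acts trivially on homology, so it is inner.

The Johnson homomorphism $J$ records the outer action of a homologically trivial automorphism on the class two nilpotent quotient. It takes values in the finitely generated abelian group
\[ \operatorname{Hom}\big(\pi^{\rm ab},\,[\pi,\pi]/[[\pi,\pi],\pi]\big)\big/\pi^{\rm ab}, \]
or in its completion for automorphisms of $\widehat\pi$. Since $F$ acts on homology by $u$, we get $J(\tau)=J(F\tau F^{-1})=uJ(\tau)$. By Johnson's computation for bounding pair maps \cite{Jo}, \cite[\S6.6]{FM}, the element $J(\tau)$ has infinite order. Hence $u=1$.
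\end{proof}

\section{Proving the Main Result}\label{S:Main}

\begin{proof}[Proof of Theorem \ref{Main}]
Consider the graph whose vertices are the curves and whose edges join curves meeting once. It is connected \cite[\S4.1]{FM}, and $\Gamma$ is transitive on its oriented edges. So $\Gamma$ is generated by the stabilizer of $a$ and one element taking $b$ to $a$. As $\Gamma$ is finitely generated, it has generators $t_1,\dots,t_r$ with $a\in\{t_j(a),t_j(b)\}$ for each $j$. Put $t_0=1$.

By Proposition \ref{Detect} there is a tuple $\bo=(\omega_1,\dots,\omega_k)$ of elements of $\Omega_{a,b}$ whose stabilizer lies in $\ker\varphi$. For $0\le j\le r$ put
\[ z_j=(z_{j,1},\dots,z_{j,2k})=(\bo,\,t_j\bo). \]
By the choice of generators, every $z_{j,i}$ sees $a$. Fix a level $Y$ at which all of them are pure, a lift $\tilde a\subset Y$ of $a$, and a subgroup $\Delta\le\Lambda$ adapted to $Y$.

\smallskip
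\emph{Construction of $N$.}
Lemma \ref{Functional} gives $\xi_{j,i}$ and $v_{j,i}$ for each $z_{j,i}$. Take a number field over which these and all factors in $\Omega(Y)$ are defined. Choose distinct primes $p_1,\dots,p_{2k}$ that split completely in it and exceed $11$, $\rank H$ and $[\Gamma:\Delta]$. We take them so large that Lemma \ref{SA} applies and the conclusions of Lemma \ref{Functional} survive reduction.

Reducing $\xi_{j,i}$ modulo $p_i$ and embedding the additive group $\F_{p_i}$ in $\Qb^\times$, we get a character $\chi_{j,i}$ of $H$ of order $p_i$. Let $\eta$ be a character of order $3$ that kills $\tilde a$ and is not dual to it. Set
\[ n=3p_1\cdots p_{2k},\qquad Y'=Y(n),\qquad \chi_j=\eta\prod_{i=1}^{2k}\chi_{j,i}. \]
Then $\chi_j$ kills $\tilde a$ and is not dual to it. By Lemma \ref{See}(2) some $s_j\in\Omega(\chi_j)\subseteq\Omega(Y')$ sees $a$.

Let $\Delta'\le\Delta$ be adapted to $Y'$. It acts trivially on $H/nH$ and on $\Omega(Y')$. Choose distinct primes $q_0,\dots,q_r$, larger than $11$ and $[\Gamma:\Delta']$, for which Lemma \ref{SA} applies to $\Delta'$ and $Y'$. Write $C_s^{(j)}\le\GL(H_1(Y',\F_{q_j}))$, for $s\in\Omega(Y')$, for the atoms given by that lemma. We define
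\[ N=\big\{\delta\in\Delta' : \text{for all $j$, the reduction of $\delta$ modulo $q_j$ centralizes $C_s^{(j)}$ for all } s\in\Gamma s_j\big\}. \]
This is a normal subgroup of $\Gamma$ contained in $\Lambda$. It contains the kernel $N^*$ of the action of $\Delta'$ on $H_1(Y',\Z/q_0\cdots q_r)$, so it has finite index. If $\Lambda$ is a congruence subgroup, we take $\Delta$ and $\Delta'$ to be congruence subgroups, and then so are $N^*$ and $N$. Put $Q=\Gamma/N$.

\smallskip
\emph{The atoms of $Q$.}
By Lemma \ref{Atoms}(1), all subgroups of $Q$ containing $\Delta/N$ have the same $p_i$-atoms as $\Delta/N$ and the same $q_j$-atoms as $\Delta'/N$.

A $q_j$-atom of $\Delta'/N^*$ has trivial image modulo $q_l$ for $l\ne j$, because all atoms there are $q_l$-atoms. So it has nontrivial image modulo $q_j$. By Lemmas \ref{Atoms}(2) and \ref{SA}, the $q_j$-atoms of $\Delta'/N^*$ are therefore indexed by $\Omega(Y')$. The one indexed by $s$ lies in $N/N^*$ exactly when $s\notin\Gamma s_j$. Hence the $q_j$-atoms of $Q$ are indexed, $\Gamma$-equivariantly, by $\Gamma s_j$. We denote them by $B_j(s)$.

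Likewise, the $p_i$-atoms of $\Delta/N$ that act nontrivially on $H/p_iH$ are indexed equivariantly by $\Omega(Y)$. We denote them by $A_i(\omega)$. There may be other $p_i$-atoms, but we claim that
\begin{equation}\label{E:key}
A_i(\gamma z_{j,i})\text{ is the only $p_i$-atom of $Q$ that does not normalize }B_j(\gamma s_j)
\end{equation}
for all $i$, $j$ and $\gamma\in\Gamma$. It suffices to treat $\gamma=1$. Note that an element normalizes $B_j(s_j)$ if and only if it fixes $s_j$.

Let $A\ne A_i(z_{j,i})$ be a $p_i$-atom. It acts trivially on $H/3H$ and on $H/p_lH$ for $l\ne i$. On $H/p_iH$ it acts either trivially or through $C_\omega$ with $\omega\ne z_{j,i}$. In both cases it fixes $\chi_{j,i}$, and hence $\chi_j$. By \eqref{E:few} it permutes the set $\Omega(\chi_j)$, which has fewer than $p_i$ elements. By Lemma \ref{Atoms}(1) it fixes $s_j$.

On the other hand, $A_i(z_{j,i})$ contains the image of an element $\delta\in\Delta$ acting on $H/p_iH$ as $v_{j,i}$. The lifts of $\delta(a)$ are the classes $\rho(\delta)d\tilde a$ with $d\in D$. None of them is killed by $\chi_{j,i}$, so none is killed by $\chi_j$. By Lemma \ref{See}(1), $s_j$ does not see $\delta(a)$. Since $\delta s_j$ does, we have $\delta s_j\ne s_j$. This proves \eqref{E:key}.

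\smallskip
\emph{Isomorphisms.}
Let $\alpha\colon\Gamma_1/N\to\Gamma_2/N$ be as in the theorem. Both groups contain $\Delta/N$, so $\alpha$ permutes the $p_i$-atoms and the $q_j$-atoms of $Q$. It preserves the relation of normalizing. By \eqref{E:key} with $j=0$, there are permutations $\beta_i$ of $\Gamma z_{0,i}$ with $\alpha(A_i(\omega))=A_i(\beta_i\omega)$. They satisfy
\begin{equation}\label{E:equiv}
\beta_i(h\omega)=\alpha(h)\beta_i(\omega)\qquad(h\in\Gamma_1/N).
\end{equation}
Put $\beta=\beta_1\times\dots\times\beta_k$ and $\beta'=\beta_{k+1}\times\dots\times\beta_{2k}$. Given $\gamma$ and $j$, write $\alpha(B_j(\gamma s_j))=B_j(\gamma's_j)$. Then \eqref{E:key} gives
\begin{equation}\label{E:edge}
\beta(\gamma\bo)=\gamma'\bo,\qquad\beta'(\gamma t_j\bo)=\gamma't_j\bo.
\end{equation}
Taking $j=0$ shows that $\beta$ preserves the orbit $\Gamma\bo$ and agrees with $\beta'$ on it.

By the choice of $\bo$, the map $\Phi\colon\Gamma\bo\to G$ given by $\Phi(\gamma\bo)=\varphi(\gamma)$ is well defined. Put $w(\gamma)=\Phi(\beta(\gamma\bo))\,\varphi(\gamma)^{-1}$. By \eqref{E:edge},
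\[ w(\gamma t_j)=\varphi(\gamma't_j)\varphi(\gamma t_j)^{-1}=\varphi(\gamma')\varphi(\gamma)^{-1}=w(\gamma). \]
The $t_j$ generate $\Gamma$, so $w(\gamma)$ is a constant $w$. For $h\in\Gamma_1/N$, equation \eqref{E:equiv} gives $\beta(h\bo)=\alpha(h)\beta(\bo)$. Applying $\Phi$, we obtain $w\varphi(h)=\varphi(\alpha(h))\,w$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NU}]
Conjugations preserve normal subgroups. Conversely, suppose that $\alpha$ preserves the stated subgroups. Let $K\triangleleft\Gamma$ be a congruence subgroup whose closure lies in $U_1\cap U_2$. Let $N$ be a congruence subgroup given by Theorem \ref{Main} for $G=\Gamma/K$ and $\Lambda=K$. Then $\alpha$ preserves the closure of $N$, so it induces an isomorphism between the images of $U_1$ and $U_2$ in $\Gamma/N$. Hence $\alpha$ agrees with a conjugation modulo the closure of $K$. As $K$ shrinks, the sets of conjugating elements form a filtered family of nonempty closed subsets of $\check\Gamma$. Any element of their intersection induces $\alpha$.
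\end{proof}

\section{Proof of Theorems \ref{Flex} and \ref{Galois}}

Our arithmetic input is \cite[Corollary 7.6]{Bo}.

\begin{thm}[M. Boggi]\label{Boggi}
The outer action of $\Gal(\Qb/\Q)$ on the congruence completion of $\Gamma^+$ is faithful.
\end{thm}

For $n\ge3$ let $R_n$ be the intersection of the subgroups of index at most $n$ in $\pi$, and let $K_n\le\Gamma^+$ be the kernel of $\Gamma\to\Out(\pi/R_n)$. The $K_n$ decrease and are cofinal among the congruence subgroups. The closure of $R_n$ is characteristic in $\widehat\pi$, and the outer action of $\Gamma^+$ on $\widehat\pi$ extends to the fundamental group of $\mathcal M_g$ over $\Q$. So $K_n$ is Galois invariant, and we obtain homomorphisms
\[ \theta_n\colon\Gal(\Qb/\Q)\to\Out(\Gamma^+/K_n). \]
Their kernels decrease, and have trivial intersection by Theorem \ref{Boggi} and compactness.

\begin{lem}\label{Stab}
Let $N$ be given by Theorem \ref{Main} for $G=\Gamma/K_n$ and any $\Lambda$. If $N^\sigma=N$, then $\theta_n(\sigma)\in\{1,\theta_n(\iota)\}$.
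\end{lem}

\begin{proof}
An automorphism of the profinite completion of $\Gamma^+$ representing $\sigma$ induces an automorphism of $\Gamma^+/N$. Apply Theorem \ref{Main} to it, with $\Gamma_1=\Gamma_2=\Gamma^+$. The induced automorphism of $\Gamma^+/K_n$ is conjugation by some $w\in\Gamma/K_n$. Its outer class is $1$ if $w$ preserves orientation and $\theta_n(\iota)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Galois}]
Choose $n$ with $\theta_n(\sigma)\notin\{1,\theta_n(\iota)\}$, and let $N$ be a congruence subgroup given by Theorem \ref{Main} for $G=\Gamma/K_n$ and $\Lambda=K_n$. By Lemma \ref{Stab} we have $N^\sigma\ne N$. As $N$ is normal in $\Gamma$, the two groups are not conjugate in $\Gamma$. By Theorem \ref{Ivanov} they are not isomorphic. The kernel of the action on regular covers is thus a normal subgroup contained in $\{1,\iota\}$. It is trivial because $\iota$ is not central.
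\end{proof}

\begin{proof}[Proof of Theorem \ref{Flex}]
The intersection $\Lambda_0$ of all subgroups of $\Gamma^+$ of index $[\Gamma^+:\Lambda]$ has finite index and is Galois invariant. Choose $n$ such that the image of $\theta_n$ has at least $4m$ elements. Let $N$ be given by Theorem \ref{Main} for $G=\Gamma/K_n$ and the subgroup $\Lambda_0\cap K_n$. By Lemma \ref{Stab}, the Galois orbit of $N$ has at least $2m$ members. They lie in $\Lambda$, are normal in $\Gamma^+$, and have isomorphic profinite completions. Each has at most two conjugates in $\Gamma$, so by Theorem \ref{Ivanov} they fall into at least $m$ isomorphism classes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} M. Boggi, \emph{On the procongruence completion of the Teichm\"uller modular group}, Trans. Amer. Math. Soc. \textbf{366} (2014); arXiv:0910.4305.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971).

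\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{GJ} G. Gonz\'alez-Diez and A. Jaikin-Zapirain, \emph{The absolute Galois group acts faithfully on regular dessins and on Beauville surfaces}, Proc. Lond. Math. Soc. \textbf{111} (2015).

\bibitem{GLLM} F. Grunewald, M. Larsen, A. Lubotzky and J. Malestein, \emph{Arithmetic quotients of the mapping class group}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem{Iv} N. V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Int. Math. Res. Not. (1997), no. 14.

\bibitem{Ja} M. Jarden, \emph{Normal automorphisms of free profinite groups}, J. Algebra \textbf{62} (1980).

\bibitem{Jo} D. Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. \textbf{249} (1980).

\bibitem{KLMRS} I. Karshon, A. Lubotzky, D. B. McReynolds, A. W. Reid and M. Shusterman, \emph{Subgroups with all finite preimages isomorphic are conjugate}, arXiv:2602.15463.

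\bibitem{Lo} E. Looijenga, \emph{Prym representations of mapping class groups}, Geom. Dedicata \textbf{64} (1997).

\bibitem{No} M. V. Nori, \emph{On subgroups of $\mathrm{GL}_n(\mathbb F_p)$}, Invent. Math. \textbf{88} (1987).

\bibitem{NB} C.-F. Nyberg-Brodda, \emph{Braid groups are not profinitely rigid}, arXiv:2607.20859.

\bibitem{Oda} T. Oda, \emph{\'Etale homotopy type of the moduli spaces of algebraic curves}, in: Geometric Galois Actions 1, London Math. Soc. Lecture Note Ser. 242, 1997.

\bibitem{Se} J.-P. Serre, \emph{Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes}, C. R. Acad. Sci. Paris \textbf{258} (1964).

\bibitem{St} M. Stover, \emph{Lattices in $\mathrm{PU}(n,1)$ that are not profinitely rigid}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem{We} B. Weisfeiler, \emph{Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups}, Ann. of Math. \textbf{120} (1984).

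\bibitem{WB} A. Y. Weiss Behar, \emph{Profinite non-rigidity of arithmetic groups}, arXiv:2302.13266.

\bibitem{Wi} H. Wielandt, \emph{Eine Verallgemeinerung der invarianten Untergruppen}, Math. Z. \textbf{45} (1939).

\end{thebibliography}

\end{document}
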